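# A short proof of the circuit characterisation of rank logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Wilsenach proved that a query is definable in fixed-point logic with rank (FPR) if and only if it is defined by a P-uniform family of transparent symmetric rank circuits. We give a short, complete proof of both directions. The main observation is that a transparent rank gate is determined by its slices, taken as unordered sets. Gates, rows and columns can therefore all be treated as hereditarily finite sets, and no normal form or support theory for circuits is needed. The only outside result used is the Immerman–Vardi theorem.

## 1. Introduction

We reprove the following theorem.

**Theorem** (Dawar and Wilsenach [3]). *Let ρ be a relational vocabulary and Q a ρ-query of any arity. Then Q is definable in FPR if and only if it is defined by a P-uniform family of transparent symmetric rank circuits.*

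### Previous proofs

Anderson and Dawar [1] proved the analogous theorem for counting logic and majority gates. Rank gates are harder because their inputs form an array. The proof in [3] has four parts.

1. Circuits are converted to a reduced injective normal form, and algorithms are developed for their automorphisms, orbits and supports [3, §5].
2. A support theorem for gates is derived from a theorem on subgroups of small index in symmetric groups. It is then extended to the indices of each gate, relative to that gate [3, §4].
3. The matrix at a rank gate is rebuilt by aligning three partial assignments and dividing by orbit sizes. This construction is then expressed in FPR [3, §7].
4. Formulas are translated into circuits through an intermediate logic with rank quantifiers [3, §6].

For the details of the normal form and of part 4, that paper refers to Wilsenach's thesis [8], which also treats more general operators. It remarks that a method of Otto [5] can replace the group theory in part 2. That change leaves the other parts in place. I know of no other proof of the theorem.

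### What is new

The contribution is the proof. Its main new step is a coding of transparent circuits by hereditarily finite sets (Lemma 1), which has three effects.

- Permutations act on sets automatically. We never normalise a circuit, test syntactic equivalence or search for a circuit automorphism.
- Rows and columns are objects of the same kind as gates. One two-paragraph lemma about sets gives supports for all of them (Lemma 2).
- A matrix entry counts the true members of the intersection of a row and a column. One definability lemma (Lemma 3) and one rank term then replace part 3.

For the converse we run the naive evaluation algorithm on gates. One extra AND gate at each input position of a rank gate gives transparency.

Several ingredients are old. Lemma 2 is a form of the support theorem of Blass, Gurevich and Shelah [2]; compare also [5]. The second half of its proof uses the transposition classes that appear in [1, 3]. Our names follow the "forms and molecules" of [2] and the assignments to supports of [1]. The ideas of tagging inputs and of ignoring repeated rows and columns occur in [3]. Pago [6] translates in the opposite direction, from hereditarily finite sets to symmetric XOR circuits. Everything we need from these sources is proved below.

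## 2. Definitions

We use the definitions of [3]. Write $[n]=\{1,\dots,n\}$. Structures are finite and nonempty. Queries and formulas are invariant under isomorphism, so it suffices to consider structures with universe $[n]$. Formulas have no access to the order on this universe.

### The logic

FPR is inflationary fixed-point logic with element variables and number variables. Number variables range over $\{0,1,2,\dots\}$. Whenever an operator binds a number variable, it bounds it by a term that is evaluated outside the operator's scope.

Terms are built from number variables, $0$, $1$, $+$, $\cdot$, the truth values $[\varphi]\in\{0,1\}$ of formulas, and rank terms
$$\mathrm{rk}_s(\bar u;\bar v)\,\eta .$$
Here $s$ and $\eta$ are terms, and the operator binds the tuples $\bar u,\bar v$, which may contain variables of both sorts. The term $\eta$ defines a matrix with rows indexed by the values of $\bar u$ and columns by those of $\bar v$. The rank term denotes the rank of this matrix modulo $s$ if $s$ is prime, and $0$ otherwise. For example, $\mathrm{rk}_2(x;y)[x=y]$ denotes the size $n$ of the universe.

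We use the Immerman–Vardi theorem [4, 7], applied to the ordered number sort:

**(IV)** *Every relation on natural numbers that is decidable in polynomial time, with its arguments written in unary, is definable in FPR.*

### The circuits

A *rank circuit* of order $n$ is an acyclic network of labelled gates of three kinds.

- An *input gate* has label $0$, $1$ or $R(\bar a)$, where $R\in\rho$ and $\bar a$ is a tuple over $[n]$. Distinct input gates have distinct labels.
- A *Boolean gate* $g$ has label $\mathrm{AND}[m]$, $\mathrm{OR}[m]$ or $\mathrm{NOT}$ (with $m=1$). It reads a gate $L_g(z)$ at each *position* $z\in[m]$. Repetitions are allowed.
- A *rank gate* $g$ has label $\mathrm{RANK}^t_p[m_1,m_2,m_3]$. It reads a gate $L_g(z)$ at each position $z\in[m_1]\times[m_2]\times[m_3]$. Its value is $1$ exactly when $p$ is prime and the matrix
$$M_g(i,j)=\#\{l : L_g(i,j,l)\text{ has value }1\}$$
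has rank at least $t$ modulo $p$.

The gates $L_g(z)$ are the *children* of $g$. The *depth* of $g$ is the length of a longest path to $g$ from an input gate. An injection $\Omega$ assigns an *output gate* to each $\bar a\in[n]^q$. On a structure with universe $[n]$, the circuit defines the set of those $\bar a$ for which $\Omega(\bar a)$ has value $1$.

A *reindexing* of a Boolean gate is any permutation of its positions. A reindexing of a rank gate is a triple of permutations acting on the three coordinates separately.

A circuit is *symmetric* if every $\sigma\in\mathrm{Sym}(n)$ *extends* to a permutation $\pi$ of the gates such that:

- $\pi$ sends the gate $R(\bar a)$ to the gate $R(\sigma\bar a)$ and preserves all other labels;
- $\pi\Omega(\bar a)=\Omega(\sigma\bar a)$ for all $\bar a$;
- each non-input gate $g$ has a reindexing $\lambda$ with $\pi L_g(z)=L_{\pi g}(\lambda z)$ for all $z$.

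*Syntactic equivalence* is defined inductively. We have $g\equiv h$ if $g=h$. We also have $g\equiv h$ if neither is an input or output gate, they have the same label, and some reindexing $\lambda$ satisfies $L_g(z)\equiv L_h(\lambda z)$ for all $z$. A circuit is *transparent* if $L_g(z)\not\equiv L_g(z')$ for all distinct positions $z,z'$ of every rank gate $g$.

A family $(C_n)$, with $C_n$ of order $n$, is *P-uniform* if $C_n$ can be printed in time polynomial in $n$. Numbers in labels are written in unary. This agrees with [3, §7.2], where $t$ and $p$ are polynomially bounded values in the number sort.

## 3. From circuits to formulas

Fix a P-uniform family $(C_n)$ of transparent symmetric rank circuits defining $Q$.

### 3.1 Gates as sets

The *objects* over $[n]$ are defined inductively: each element of $[n]$ is an object, called an *atom*, and every finite set of objects is an object. A permutation $\sigma$ of the atoms acts on sets by $\sigma x=\{\sigma y:y\in x\}$. A family of objects is *transitive* if it contains all members of its sets, and *invariant* if it is closed under this action.

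Numbers and symbols are coded by von Neumann ordinals, which contain no atoms. Tuples are coded by nested Kuratowski pairs, and multisets by sets of pairs (member, multiplicity). These codings commute with permutations of the atoms. In the label $R(\bar a)$ and in output tuples, the entries of $\bar a$ are atoms.

Define the *code* of a gate $g$ of $C_n$ by induction on depth:
$$\langle g\rangle=\bigl(\text{label of }g,\ \{\bar a:\Omega(\bar a)=g\},\ \text{body of }g\bigr).$$
The body of an input gate is empty. The body of a Boolean gate is the multiset of the codes $\langle L_g(z)\rangle$. For a rank gate, define the *slices*
$$S^g_{d,i}=\{\langle L_g(z)\rangle : z_d=i\}\qquad(d\in[3],\ i\in[m_d]).$$
Its body is $(P_1,P_2,P_3)$, where $P_d=\{S^g_{d,i}:i\in[m_d]\}$. We call the members of $P_1$ its *rows* and the members of $P_2$ its *columns*.

**Lemma 1.**

(a) *If $\pi$ extends $\sigma$, then $\langle\pi g\rangle=\sigma\langle g\rangle$.*

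(b) *If $\langle g\rangle=\langle h\rangle$, then $g\equiv h$.*

*Proof.* (a) Use induction on depth. The first two components of the codes agree by the definition of extension. For a non-input gate, the induction hypothesis gives $\sigma\langle L_g(z)\rangle=\langle L_{\pi g}(\lambda z)\rangle$ for some reindexing $\lambda$. Reindexing does not change a body, so the third components agree too.

(b) Use induction on the larger depth. The two gates have the same label, and if either is an input or output gate then $g=h$. For other Boolean gates, equality of the multisets gives a reindexing that matches children with equal codes. These children are equivalent by induction, so $g\equiv h$.

Now let $g,h$ be rank gates that are not outputs. By induction and transparency, the map $z\mapsto\langle L_g(z)\rangle$ is injective. Hence the slices in each direction are distinct, and the three slices through $z$ intersect in $\{\langle L_g(z)\rangle\}$. The same holds for $h$.

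Since the bodies are equal, there are permutations $\lambda_d$ with $S^g_{d,i}=S^h_{d,\lambda_d(i)}$ for all $d,i$. Put $\lambda=(\lambda_1,\lambda_2,\lambda_3)$. Intersecting three slices gives $\langle L_g(z)\rangle=\langle L_h(\lambda z)\rangle$ for all $z$. By induction these children are equivalent, so $g\equiv h$. ∎

By (b) and transparency, distinct positions of a rank gate carry distinct codes. Therefore, on every input structure,
$$M_g(i,j)=\#\{y\in S^g_{1,i}\cap S^g_{2,j} : y\text{ is the code of a child of }g\text{ with value }1\}.\tag{1}$$

Let $H_n$ be the smallest transitive family containing the codes of all gates of $C_n$. It contains all rows and columns. By (a), both the set of codes and $H_n$ are invariant.

Each gate contributes polynomially many objects to $H_n$ beyond those contributed by its children. So we can build the membership graph of $H_n$, with the codes marked, in polynomial time. We work from the bottom up and create a node for a set only if no existing node represents it. One bottom-up pass also computes the action of any given permutation on $H_n$.

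Fix $k\ge1$ such that, for all $n\ge2$, the size of $H_n$ and all numbers in the labels of $C_n$ are at most $n^k$. Fix $n_0\geq 2$ such that for all $n\ge n_0$,
$$k(k+2)\log_2 n<n/2\qquad\text{and}\qquad n^k<\binom n{k+1}.\tag{2}$$
There are finitely many structures of size below $n_0$ up to isomorphism, and a first-order formula defines $Q$ on them. From now on assume $n\ge n_0$.

### 3.2 Supports

A set $S\subseteq[n]$ *supports* an object $x$ if every permutation fixing $S$ pointwise fixes $x$. Equivalently, every transposition of two points outside $S$ fixes $x$.

**Lemma 2.** *Every $x\in H_n$ has a support of size at most $k$.*

*Proof.* Use induction on membership. An atom $a$ is supported by $\{a\}$. Let $x$ be a set whose members have supports of size at most $k$. Its orbit lies in $H_n$, so it has size at most $n^k$.

We first find a support of size less than $n/2$. Start with $S=\emptyset$. While $S$ does not support $x$, choose a transposition $\tau$ outside $S$ with $\tau x\ne x$, and choose $y\in x$ with $\tau y\notin x$. Add to $S$ the two points of $\tau$ and a support of $y$ of size at most $k$. Let $(\tau_1,y_1),\dots,(\tau_m,y_m)$ be the choices made. The $\tau_i$ are disjoint, so they generate a group of order $2^m$, and $\tau_j$ fixes $y_i$ whenever $j>i$. A nonempty product of distinct $\tau_j$ with least index $i$ therefore sends $y_i\in x$ to $\tau_iy_i\notin x$. So only the identity of this group fixes $x$, and $2^m\le n^k$. By (2), the final support has size $|S|\le(k+2)m<n/2$.

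We now shrink it. Write $a\sim b$ if $a=b$ or the transposition $(a\,b)$ fixes $x$. This is an equivalence relation, because $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$. One class contains $[n]\setminus S$, and it is the unique class with more than $n/2$ points. Its complement $S^*$ supports $x$. The same construction applied to $\sigma x$ yields $\sigma S^*$, so the orbit of $x$ has at least $\binom n{|S^*|}$ members. Thus $\binom n{|S^*|}\le n^k<\binom n{k+1}$. Since $|S^*|<n/2$, this forces $|S^*|\le k$. ∎

### 3.3 Names

List $H_n$ as $x_1,x_2,\dots$ in the order in which our algorithm builds it. A *name* is a pair $(i,\bar a)$ such that $x_i$ is supported by $[k]$ and $\bar a$ is a tuple of $k$ distinct elements. It *denotes* the object $\sigma x_i$, where $\sigma$ is any permutation with $\sigma(j)=a_j$ for all $j\in[k]$. The choice of $\sigma$ does not matter, since $[k]$ supports $x_i$.

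Every $y\in H_n$ has a name. To see this, enlarge a support from Lemma 2 to a $k$-element set $\{a_1,\dots,a_k\}$ and take $\sigma$ as above. Then $\sigma^{-1}y$ lies in $H_n$ and is supported by $[k]$.

If $(i,\bar a)$ denotes $y$, then $(i,\tau\bar a)$ denotes $\tau y$ for every permutation $\tau$. We can recognise names in polynomial time by testing transpositions, and we can compute their denotations in polynomial time.

**Lemma 3.** *Let $(E_n)$ be a family of relations of a fixed type, each argument being an object of $H_n$, an element of $[n]$ or a number. Suppose that $E_n$ is invariant under $\mathrm{Sym}(n)$ and is decidable in time polynomial in $n$ and the number arguments. Then one FPR formula expresses, in every structure with universe $[n]$ and $n\ge n_0$, that the given pairs are names and that $E_n$ holds of their denotations and the remaining arguments.*

*Proof.* Collect all element arguments, including those inside the pairs, into a tuple $\bar b$. Collect all numbers into a tuple $\bar m$. The condition to be expressed is a polynomial-time predicate $P(n,\bar m,\bar b)$ that is unchanged when $\bar b$ is replaced by $\sigma\bar b$. It therefore depends on $\bar b$ only through its *equality type*, which records which entries are equal.

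There are finitely many equality types $\varepsilon$, each given by a quantifier-free formula $\varepsilon(\bar b)$. Let $\bar b_\varepsilon$ be the lexicographically least tuple of positive integers of type $\varepsilon$. By (IV), some formula $\varphi_\varepsilon(n,\bar m)$ says that $n\ge n_0$, that $\bar b_\varepsilon$ has entries in $[n]$, and that $P(n,\bar m,\bar b_\varepsilon)$ holds. The required formula is
$$\bigvee_\varepsilon\bigl(\varepsilon(\bar b)\wedge\varphi_\varepsilon(n,\bar m)\bigr).\qquad∎$$

### 3.4 The formula

Consider equality $\mathrm{Eq}(x,y)$ on $H_n$ and the following relations, each of which is false unless $x$ is a code $\langle g\rangle$.

| Relation | Meaning |
|---|---|
| $\mathrm{One}(x)$, $\mathrm{And}(x)$, $\mathrm{Or}(x)$, $\mathrm{Not}(x)$ | $g$ is the constant $1$, or an AND, OR or NOT gate, respectively |
| $\mathrm{In}_R(x,\bar a)$ | $g$ has label $R(\bar a)$ |
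| $\mathrm{Rank}(x,t,p)$ | $g$ is a rank gate with parameters $t,p$ |
| $\mathrm{Out}(x,\bar a)$ | $g=\Omega(\bar a)$ |
| $\mathrm{Child}(x,y)$ | $y$ is the code of a child of $g$ |
| $\mathrm{Cell}(x,r,c,y)$ | $r$ is a row of $g$, $c$ is a column of $g$, and $y\in r\cap c$ |

Each can be read off the code $x$ in polynomial time, and each is invariant. Lemma 3 turns them into formulas on names, which we write with the same symbols.

Below, each of $u,v,w,r,c$ is a block of one number variable and $k$ element variables. All number variables are bounded by $n^k$. The relation variable $V(u,\beta)$ will mean that the gate named by $u$ has been evaluated and has value $\beta$. Define
$$\mathrm{Entry}(u,r,c):=\mathrm{rk}_2(v;w)\,\bigl[\mathrm{Eq}(v,w)\wedge\mathrm{Cell}(u,r,c,v)\wedge V(v,1)\bigr].$$
Let $\mathrm{True}(u)$ be the disjunction of the following formulas:
$$\begin{aligned}
&\mathrm{One}(u),\\
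&\exists\bar y\,\bigl(\mathrm{In}_R(u,\bar y)\wedge R(\bar y)\bigr)\quad\text{for each }R\in\rho,\\
&\mathrm{And}(u)\wedge\forall v\,\bigl(\mathrm{Child}(u,v)\to V(v,1)\bigr),\\
&\mathrm{Or}(u)\wedge\exists v\,\bigl(\mathrm{Child}(u,v)\wedge V(v,1)\bigr),\\
&\mathrm{Not}(u)\wedge\exists v\,\bigl(\mathrm{Child}(u,v)\wedge V(v,0)\bigr),\\
&\exists t\,\exists p\,\bigl(\mathrm{Rank}(u,t,p)\wedge t\le\mathrm{rk}_p(r;c)\,\mathrm{Entry}(u,r,c)\bigr).
\end{aligned}$$
Finally, put
$$\begin{aligned}
\mathrm{Step}(u,\beta)&:=\forall v\,\bigl(\mathrm{Child}(u,v)\to V(v,0)\vee V(v,1)\bigr)\ \wedge\ \beta=[\mathrm{True}(u)],\\
\theta(\bar y)&:=\exists u\,\bigl(\mathrm{Out}(u,\bar y)\wedge[\mathrm{ifp}_{V,u\beta}\,\mathrm{Step}](u,1)\bigr).
\end{aligned}$$

Let $V_0=\emptyset,V_1,\dots$ be the stages of the fixed point.

**Claim.** *For every gate $g$ and every name $u$ of $\langle g\rangle$, we have $(u,\beta)\in V_s$ if and only if $g$ has depth less than $s$ and value $\beta$.*

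*Proof.* This is clear for $s=0$, so assume it for $s$. Every code has a name, so the first conjunct of Step holds at $u$ exactly when $g$ has depth at most $s$. In that case $V_s$ records the correct value at every name of every child's code. It remains to check that $\mathrm{True}(u)$ then gives the value of $g$. For input gates and Boolean gates this is immediate.

Let $g$ be a rank gate, and suppose that $r$ and $c$ name its row $S^g_{1,i}$ and its column $S^g_{2,j}$. Group the names by their denotations. The matrix inside $\mathrm{Entry}(u,r,c)$ then has one all-ones diagonal block for each object counted in (1), and is zero elsewhere. Its rank is therefore $M_g(i,j)$. For all other $r,c$, the term Entry is $0$.

Every row and column has a name. Hence the matrix $\mathrm{Entry}(u,\cdot,\cdot)$ is $M_g$ with rows and columns repeated and with zero rows and columns added. It has the same rank as $M_g$ modulo every prime, so $\mathrm{True}(u)$ is correct. ∎

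By the claim, $\theta$ defines $Q$ on all structures of size at least $n_0$. Combining it with the first-order formula for the smaller structures proves this direction.

## 4. From formulas to circuits

Fix an FPR formula $\theta(\bar x)$ whose free variables are element variables. For now assume that $\rho$ contains a symbol $R_0$ of positive arity.

### 4.1 Preparation

We may assume that $\theta$ has no universal quantifiers. We may also assume that relation variables and fixed points are applied only to variables, by rewriting $X(s)$ as $\exists\mu\le s\,(\mu=s\wedge X(\mu))$.

Every term is bounded by a polynomial in $n$ and its free number variables, because a rank is at most the number of rows. Going through the binding operators from the outside in, we obtain a polynomial $B=B(n)\ge1$ that bounds every number arising in the evaluation of $\theta$.

Now let all number variables range over $\{0,\dots,B\}$ and cap the value of every term at $B$. Replace each bound $\mu\le s$ by a guard: conjoin it to the body of a quantifier or fixed point, or multiply the body of a rank term by $[\mu\le s]$. In the last case this only adds zero rows or columns. The query defined by $\theta$ is unchanged.

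A *bundle* is a sequence of gates $(g_1,\dots,g_B)$. It *represents* $v\in\{0,\dots,B\}$ if $g_l$ has value $1$ exactly for $l\le v$. The test $v=m$ is computed by $g_m\wedge\neg g_{m+1}$, where $g_0=1$ and $g_{B+1}=0$. We identify a single gate $g$ with the bundle $(g,0,\dots,0)$.

Start the circuit with all input gates and with the following *tags*, one for each element $a\in[n]$ and one for each number $m\in\{0,\dots,B\}$:
$$T(a)=\mathrm{OR}\bigl(1,R_0(a,\dots,a)\bigr),\qquad T(m)=\mathrm{AND}(\underbrace{1,\dots,1}_{m+1}).$$
Elements and numbers are kept distinct here. All tags have value $1$, and no two are syntactically equivalent.

### 4.2 Construction

We define a recursive procedure. It receives a subformula or subterm $e$, an assignment $\alpha$ to the element and number variables in scope, and a table of gates for each relation variable in scope. It adds gates to the circuit and returns a bundle representing the value of $e$.

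**Basic cases.** For a number variable, a constant or an equality of elements, return a constant bundle. For $R(\bar y)$, return the input gate $R(\alpha\bar y)$. For $X(\bar w)$, return the entry at $\alpha\bar w$ in the table for $X$.

**Arithmetic, comparisons and connectives.** Suppose $e=f(e_1,e_2)$; negation is treated in the same way. Build bundles for $e_1$ and $e_2$. The $l$-th gate returned is the OR of $0$ and all tests $(e_1=m_1)\wedge(e_2=m_2)$ with $f(m_1,m_2)\ge l$.

**Quantifiers.** For $\exists u\,\varphi$, build $\varphi$ for each value of $u$ and return the OR of the results.

**Fixed points.** For $[\mathrm{ifp}_{X,\bar u}\,\varphi](\bar w)$, let $I$ be the set of values of $\bar u$. Start with the table on $I$ whose entries are all $0$, and update it $|I|$ times. The new entry at $\bar b$ is the OR of the old entry and the gate built for $\varphi$ using $\bar u:=\bar b$ and the old table. Return the final entry at $\alpha\bar w$.

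**Rank.** For $\mathrm{rk}_s(\bar u;\bar v)\,\eta$, let $I$ and $J$ be the sets of values of $\bar u$ and $\bar v$. Build a bundle for $s$. For each $(\bar b,\bar c)\in I\times J$, build a bundle $(h_{\bar b,\bar c,l})_{l\in[B]}$ for $\eta$.

Write each $z\in I\times J\times[B]$ as a tuple $(z_1,\dots,z_d)$ of elements and numbers. Its length $d$ does not depend on $n$. Add a gate
$$h'_z=\text{the AND of one copy of }h_z\text{ and }2^i\text{ copies of }T(z_i)\text{ for each }i\in[d].$$
It has the same value as $h_z$.

For all $t,p\in[B]$, add a gate $g_{t,p}$ labelled $\mathrm{RANK}^t_p[|I|,|J|,B]$ that reads $h'_z$ at position $z$, with $I$ and $J$ numbered lexicographically. Its matrix is the matrix defined by $\eta$. Return the bundle whose $t$-th gate is $\bigvee_{p\in[B]}\bigl((s=p)\wedge g_{t,p}\bigr)$.

**Outputs.** Run the procedure on $\theta$ for each assignment $\bar x:=\bar a$. Let $\Omega(\bar a)$ be a new unary AND gate reading the result.

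### 4.3 Verification

*Correctness and uniformity.* Each case follows the semantics of its operator, so the circuit defines the same query as $\theta$. The recursion has depth bounded in terms of $\theta$ alone. Each call makes polynomially many recursive calls and does a polynomial amount of other work. Hence the family is P-uniform.

*Symmetry.* Give each non-input gate an address recording where it was created: the sequence of calls leading to it, with their assignments and stage numbers, followed by its role and indices in the last call. Tags and outputs are addressed by their arguments. Let $\sigma\in\mathrm{Sym}(n)$ act on the elements in addresses and in input labels, leaving numbers fixed.

The procedure uses elements only to range over all of them, to test equality, and to look up input gates, tags and table entries. All these operations commute with $\sigma$. So, by induction on the construction, the gate at address $\sigma w$ has the same label as the gate at address $w$, and it reads the images of that gate's children. For a Boolean gate the positions may be permuted. For a rank gate, position $(\bar b,\bar c,l)$ corresponds to $(\sigma\bar b,\sigma\bar c,l)$. Both are reindexings. Also $\Omega(\bar a)$ is sent to $\Omega(\sigma\bar a)$, so this permutation of the gates extends $\sigma$.

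*Transparency.* Consider two positions $z,z'$ of a rank gate with $h'_z\equiv h'_{z'}$. Each equivalence class of gates is then read equally often by $h'_z$ and $h'_{z'}$. Write these multiplicities in binary. For $i\in[d]$, the only class whose multiplicity in $h'_z$ contains $2^i$ is the class of $T(z_i)$, and likewise for $z'$. Hence $T(z_i)\equiv T(z'_i)$ for every $i$, which gives $z=z'$.

*The remaining vocabularies.* Suppose $\rho$ has no symbol of positive arity. There are then only $2^{|\rho|}$ structures on $[n]$, and every permutation fixes each of them. Add one gate recognising each structure, namely the AND of $1$ and the appropriate literals.

Evaluate $\theta$ on each structure in polynomial time, by running the recursion above on values instead of gates. Let $\Omega(\bar a)$ be a new OR gate reading $0$ and the recognisers of the structures that satisfy $\theta(\bar a)$. Each $\sigma$ extends by moving only the output gates, so this circuit is symmetric. It is transparent because it has no rank gates.

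This completes the proof of the theorem. ∎
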